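\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Hilbert series from quantum periods]{Recovering the Hilbert series of a Fano manifold from its quantum period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Fano manifold of dimension $n$ satisfying Gamma conjecture~I, we give a formula for the anticanonical Hilbert series in terms of the asymptotic expansion of the quantum period. The same expansion determines every Chern number divisible by $c_1^{n-4}$. We also show that every Laurent polynomial mirror of such a manifold with non-negative coefficients satisfies the mirror symmetric Gamma conjecture for the structure sheaf, and that its polar polytope has normalized volume $(-K_X)^n$.
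\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum period of a complex Fano manifold $X$ is the entire function
\[
G_X(t)=1+\sum_{d\,:\,c_1(X)\cdot d\ge2}\big\langle \pt\,\psi^{c_1(X)\cdot d-2}\big\rangle_{0,1,d}\;t^{c_1(X)\cdot d}.
\]
It is the basic invariant in the classification program of Coates, Corti, Galkin, Golyshev and Kasprzyk \cite{CCGGK}. In that program a candidate Fano manifold is often known only through its period, and one would like to know which classical invariants can be read off from it. The most important are the degree $(-K_X)^n$, where $n=\dim X$, and the Hilbert series $\sum_{k\ge0}h^0(X,-kK_X)x^k$.

Coates, Kasprzyk and Veneziale \cite{CKV} recovered the dimension from the asymptotics of the period for toric varieties of Picard rank at most two. Golyshev \cite{Golyshev} related the degree of a Fano threefold of Picard rank one to the level of a modular curve. For Calabi--Yau threefolds, van Enckevort and van Straten \cite{vEvS} extract conjectural Chern numbers from the monodromy of a differential operator. In this paper we treat Fano manifolds of any dimension and Picard rank, under a condition $(\Gamma)$ (Definition \ref{def:gamma}). This condition holds whenever $X$ satisfies Property $\mathcal O$ and Gamma conjecture~I of Galkin, Golyshev and Iritani \cite{GGI}.

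\begin{theorem}[Theorems \ref{thm:borel} and \ref{thm:hilbert}]\label{thm:intro1}
Let $X$ be a Fano manifold of dimension $n\ge1$ satisfying $(\Gamma)$. As $t\to+\infty$ there is an asymptotic expansion
\begin{equation}\label{eq:G}
G_X(t)\sim(2\pi)^{-n}\,t^{-n/2}e^{Tt}\sum_{j\ge0}(-1)^jb_jt^{-j},\qquad b_0\neq0 .
\end{equation}
The series $B(v)=\sum_jb_jv^j/j!$ converges near $0$ and continues analytically along $[0,\infty)$ with polynomial growth. The function
\begin{equation}\label{eq:Z}
Z_X(t)=t^{1-n/2}e^{-Tt}\int_0^\infty e^{-tv}B(v)\,dv
\end{equation}
continues to the universal cover of $\C^\times$, and for every integer $k\ge0$
\[
h^0(X,-kK_X)=\frac1{(-2\pi i)^n}\lim_{t\to+\infty}\frac{Z_X(e^{(2k+1)\pi i}t)}{G_X(t)} .
\]
\end{theorem}

Note that $n$, $T$ and the numbers $b_j$ are all determined by the function $G_X$.

\begin{corollary}[Corollary \ref{cor:chern}]
Let $X$ and $X'$ be Fano manifolds which satisfy $(\Gamma)$ and have the same quantum period. Then they have the same dimension, degree and Hilbert series. If the dimension is at most four, all their Chern numbers agree.
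\end{corollary}

\begin{remark}\label{rem:scope}
Gamma conjecture~I is known for del Pezzo surfaces \cite{HKLY}, Fano threefolds of Picard rank one \cite{GZ}, Fano complete intersections in projective space \cite{GI,SS,Ke} and flag varieties \cite{GGI,Chow}. It fails for some toric Fano manifolds \cite{GHIKLS}. Our result is therefore a partial answer: we do not prove that the quantum period determines the degree of an arbitrary Fano manifold.
\end{remark}

The second result concerns mirrors. A Laurent polynomial $f$ is a \emph{mirror} of $X$, or a weak Landau--Ginzburg model, if the constant term of $e^{tf}$ equals $G_X(t)$. Let $P$ be its Newton polytope and let $P^\circ=\{y:\langle b,y\rangle\ge-1\text{ for all }b\in P\}$. One expects $X$ to degenerate to the toric variety with moment polytope $P^\circ$ \cite{CCGGK,Przyjalkowski}. This would force $n!\vol(P^\circ)=(-K_X)^n$. The volume is invariant under mutation \cite{ACGK}, so the equality propagates within the mutation class of a mirror for which it is known. We derive it from the equality of periods.

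\begin{theorem}[Theorem \ref{thm:mirror}]\label{thm:intro2}
Let $X$ be as in Theorem \ref{thm:intro1}, and let $f\in\R_{\ge0}[x_1^{\pm1},\dots,x_m^{\pm1}]$ be a mirror of $X$. Assume that the exponents of $f$ generate $\Z^m$ and that $0$ is an interior point of $P$. Then $m=n$,
\[
\int_{\R_{>0}^n}e^{-tf}\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}=Z_X(t)\quad(t>0),\qquad\text{and}\qquad n!\vol(P^\circ)=(-K_X)^n .
\]
\end{theorem}

This is unconditional for the manifolds listed in Remark \ref{rem:scope}. No non-degeneracy of $f$ is required. We will see that $Z_X$ is the central charge of $\mathcal O_X$, so the integral formula is the mirror symmetric Gamma conjecture \cite{AGIS,Iritani23} for the structure sheaf. For toric manifolds and their standard mirrors it is due to Iritani \cite{Iritani09}. Galkin and Iritani \cite{GI} use formulas of this kind to prove Gamma conjecture~I. Theorem \ref{thm:intro2} goes in the opposite direction.

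Gamma conjecture~I describes the limit of the cohomology-valued $J$-function, of which $G_X$ is a single component. The main step of the proof is that this component already determines the central charge, with its normalization, by Borel summation. The Laplace transform of the connection that we use goes back to Balser, Jurkat and Lutz \cite{BJL}. The leading asymptotics of flat sections and the relation between their pairing and the Euler form are from \cite{GGI,Iritani09}.

The paper is organized as follows. Section \ref{sec:QC} fixes notation for the quantum connection. In Section \ref{sec:borel} we identify the central charge with the Borel sum \eqref{eq:Z}. In Section \ref{sec:hilbert} we compute the Hilbert series and the Chern numbers. Section \ref{sec:mirror} treats Laurent polynomial mirrors.

\section{The quantum connection of a Fano manifold}\label{sec:QC}

This section collects the facts about flat sections that we need, following \cite{Iritani09,GGI}, and states the condition $(\Gamma)$.

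\subsection{Flat sections}
Let $H=H^{\mathrm{even}}(X,\C)$ with the Poincar\'e pairing $(\cdot,\cdot)$, and put $c=c_1(X)$. Let $\star$ be the small quantum product with all Novikov variables equal to $1$, and let $U=c\,\star$. Let $\mu$ act on $H^{2p}(X)$ by $p-n/2$. The operator $U$ is symmetric and $\mu$ is skew-symmetric. In the variable $t=1/z$, flat sections of the quantum connection are the solutions of
\begin{equation}\label{eq:flat}
t\,s'(t)=(\mu-tU)\,s(t).
\end{equation}
Define $S(t)\in\operatorname{End}(H)$ by
\begin{equation}\label{eq:S}
(S(t)\alpha,\beta)=(\alpha,\beta)+\sum_{d\ne0}\sum_{k\ge0}(-t)^{k+1}\langle\alpha\psi^k,\beta\rangle_{0,2,d}.
\end{equation}
We use the following standard facts. The function $S$ is entire and satisfies $(S(-t)\alpha,S(t)\beta)=(\alpha,\beta)$. The solutions of \eqref{eq:flat} on the universal cover of $\C^\times$ are
\[
s_\alpha(t)=S(t)\,t^{\mu}t^{-c}\alpha,\qquad\alpha\in H,
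\]
where $c$ acts by the cup product.

Let $\alpha\mapsto\alpha^*$ be the ring automorphism of $H$ acting by $(-1)^p$ on $H^{2p}(X)$. We have $e^{\pi i\mu}\alpha=e^{-\pi in/2}\alpha^*$, and $t^\mu$ preserves the pairing. Hence
\begin{equation}\label{eq:pairing}
\big(s_\alpha(e^{\pi i}t),s_\beta(t)\big)=e^{-\pi in/2}\int_Xe^{\pi ic}\alpha^*\beta .
\end{equation}

\subsection{The central charge}
For $\alpha\in H$ we put
\[
y_\alpha(t)=t^{-n/2}\,(s_\alpha(t),1).
\]
By the dimension constraint, the terms of degree $d$ in \eqref{eq:S} contribute $t^{c\cdot d}$ times a polynomial in $\log t$ of degree at most $n$. Therefore
\begin{equation}\label{eq:small}
y_\alpha(t)=\int_Xt^{-c}\alpha+O(t\,|\log t|^n)\qquad(t\to+0).
\end{equation}
The string equation and the definition of $s_\alpha$ give
\begin{equation}\label{eq:ypt}
y_{\pt}(t)=G_X(-t),\qquad y_\alpha(e^{2\pi i}t)=y_{e^{-2\pi ic}\alpha}(t).
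\end{equation}

The Gamma class is $\hG=\prod_{a=1}^n\Gamma(1+\delta_a)$, where $\delta_a$ are the Chern roots of the tangent bundle. We call $y_{\hG}$ the \emph{central charge} of $\mathcal O_X$. The reflection formula gives $e^{\pi ic}\,\hG^*\hG=\prod_a2\pi i\delta_a/(1-e^{-2\pi i\delta_a})$. So the Riemann--Roch theorem takes the form
\begin{equation}\label{eq:RR}
\int_Xe^{(2k+1)\pi ic}\,\hG^*\hG=(2\pi i)^n\,\chi(X,-kK_X),\qquad k\in\Z .
\end{equation}

\begin{definition}\label{def:gamma}
We say that $X$ satisfies $(\Gamma)$ if the following hold.
\begin{itemize}
\item[$(\Gamma1)$] $U$ has a real eigenvalue $T$ of algebraic multiplicity one, and all its other eigenvalues have real part less than $T$.
\item[$(\Gamma2)$] $s_{\hG}(t)=O(t^Ne^{-Tt})$ as $t\to+\infty$, for some $N$.
\end{itemize}
\end{definition}

Property $\mathcal O$ of \cite{GGI} includes the statement that the spectral radius of $U$ is a simple eigenvalue, so it implies $(\Gamma1)$. Under Property $\mathcal O$, condition $(\Gamma2)$ is Gamma conjecture~I.

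\section{Borel summation of the quantum period}\label{sec:borel}

Throughout this section $X$ satisfies $(\Gamma)$. We construct the flat section of smallest growth as a Laplace integral. We then show that the same formal series governs the growth of $G_X$.

\subsection{The recessive flat section}
Let $w$ be an eigenvector of $U$ with eigenvalue $T$. Since $U$ is symmetric and $T$ is simple, we have $(w,w)\ne0$ and $H=\C w\oplus w^\perp$, and $U-T$ is invertible on $w^\perp$. The vector $w\star w$ lies in the same eigenspace, so $w\star w=\lambda w$ for some $\lambda$. From $(w,w)=(w\star w,1)=\lambda(w,1)$ we get
\begin{equation}\label{eq:w1}
(w,1)\ne0 .
\end{equation}

\begin{lemma}\label{lem:laplace}
\leavevmode
\begin{enumerate}
\item Equation \eqref{eq:flat} has a unique formal solution $e^{-Tt}\sum_{j\ge0}w_jt^{-j}$ with $w_0=w$. Every formal solution of this shape is a constant multiple of it.
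\item The series $\varphi(v)=\sum_jw_jv^j/j!$ converges near $0$. It extends holomorphically to the half-plane $\Re v\ge0$, where it has polynomial growth.
\item The function
\[
s_0(t)=t\,e^{-Tt}\int_0^\infty e^{-tv}\varphi(v)\,dv
\]
solves \eqref{eq:flat}. Its continuation satisfies $e^{Tt}s_0(t)\to w$ as $t\to\infty$ in the closed sector $|\arg t|\le\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation says that $(U-T)w_0=0$ and
\begin{equation}\label{eq:rec}
(U-T)w_{j+1}=(\mu+j)w_j\qquad(j\ge0).
\end{equation}
This can be solved for $w_{j+1}$, uniquely modulo $\C w$, if and only if $((\mu+j)w_j,w)=0$. For $j=0$ the condition holds because $\mu$ is skew-symmetric. For $j\ge1$ it fixes the remaining multiple of $w$ in $w_j$, because $((\mu+j)w,w)=j(w,w)\ne0$.

(2) The recursion \eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:borelODE}
(U-T-v)\,\varphi'(v)=\mu\,\varphi(v).
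\end{equation}
The matrix $(U-T-v)^{-1}$ has a simple pole at $v=0$, so every formal power series solution converges. The other finite singular points have negative real part by $(\Gamma1)$, which gives the continuation. The growth is polynomial because $(U-T-v)^{-1}=O(1/|v|)$ at infinity.

(3) Let $g$ be the Laplace transform of $\varphi$. Since $(U-T)\varphi(0)=0$, equation \eqref{eq:borelODE} transforms into
\[
t(U-T)g+g+tg'=\mu g .
\]
This is \eqref{eq:flat} for $s_0=te^{-Tt}g$. For $|\arg t|\le\pi/2$, part (2) allows us to rotate the path of integration to the ray $\arg v=-\frac12\arg t$. On this ray $|\arg(tv)|\le\pi/4$, and Watson's lemma gives the limit.
\end{proof}

\subsection{The dual equation}
For $t>0$, the functions $\sigma(t)=s_\alpha(e^{\pi i}t)$ are the solutions of
\begin{equation}\label{eq:dual}
t\,\sigma'(t)=(\mu+tU)\,\sigma(t).
\end{equation}
By \eqref{eq:pairing}, the pairing of a solution of \eqref{eq:dual} with a solution of \eqref{eq:flat} is constant. It is a perfect pairing between the two solution spaces.

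\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}
\item Every solution $\sigma$ of \eqref{eq:dual} has an asymptotic expansion
\[
e^{-Tt}\sigma(t)\sim\frac{(\sigma,s_0)}{(w,w)}\sum_{j\ge0}(-1)^jw_jt^{-j}\qquad(t\to+\infty).
\]
\item The section $s_{\hG}$ is a non-zero multiple of $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restrictions of $U$ to $\C w$ and $w^\perp$ have no common eigenvalue. By the block-diagonalization theorem \cite[\S12]{Wasow}, there is a gauge transformation $1+O(t^{-1})$, defined for large $t>0$, which makes \eqref{eq:dual} block diagonal for this decomposition. Both the transformation and the new coefficient matrix have asymptotic expansions in powers of $t^{-1}$.

Since $(\mu w,w)=0$, the first block is a scalar equation $u'=(T+O(t^{-2}))u$. Its solutions are $e^{Tt}$ times a function with an expansion in powers of $t^{-1}$. By $(\Gamma1)$, the solutions of the second block are $O(e^{T_1t})$ for some $T_1<T$.

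It follows that $e^{-Tt}\sigma$ has an expansion in powers of $t^{-1}$, which gives a formal solution of \eqref{eq:dual}. By Lemma \ref{lem:laplace}(1) with $t$ replaced by $-t$, this expansion is $\kappa\sum_j(-1)^jw_jt^{-j}$ for a constant $\kappa$. Letting $t\to+\infty$ in $(\sigma,s_0)$ gives $(\sigma,s_0)=\kappa(w,w)$. This proves (1).

The solutions coming from the second block form a hyperplane. Both $s_0$ and $s_{\hG}$ annihilate it, because the pairings are constant and tend to $0$; for $s_{\hG}$ this uses $(\Gamma2)$. Both sections are non-zero, so they are proportional.
\end{proof}

\subsection{The central charge as a Borel sum}
From now on we scale $w$ so that $s_0=s_{\hG}$, and we put $b_j=(w_j,1)$.

\begin{theorem}\label{thm:borel}
For every $\alpha\in H$ we have, as $t\to+\infty$,
\begin{equation}\label{eq:yalpha}
t^{n/2}e^{-Tt}\,y_\alpha(e^{\pi i}t)\sim\frac{(-1)^n}{(2\pi)^n}\Big(\int_Xe^{\pi ic}\alpha^*\hG\Big)\sum_{j\ge0}(-1)^jb_jt^{-j}.
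\end{equation}
In particular, $G_X$ has the expansion \eqref{eq:G}. The series $B$ has the properties stated in Theorem \ref{thm:intro1}, and the function $Z_X$ in \eqref{eq:Z} equals the central charge $y_{\hG}$.
\end{theorem}

\begin{proof}
We first compute $(w,w)$. We have $\chi(X,\mathcal O_X)=1$, so \eqref{eq:pairing} and \eqref{eq:RR} give
\[
\big(s_{\hG}(e^{\pi i}t),s_{\hG}(t)\big)=e^{-\pi in/2}(2\pi i)^n=(2\pi)^n .
\]
Put $t=e^{-\pi i/2}r$ and let $r\to+\infty$. Lemma \ref{lem:laplace}(3) applies to both entries, and the two exponential factors cancel. Hence $(w,w)=(2\pi)^n$.

Now take $\sigma(t)=s_\alpha(e^{\pi i}t)$. Then
\[
y_\alpha(e^{\pi i}t)=e^{-\pi in/2}t^{-n/2}(\sigma(t),1),\qquad(\sigma,s_0)=e^{-\pi in/2}\int_Xe^{\pi ic}\alpha^*\hG .
\]
So \eqref{eq:yalpha} follows from Lemma \ref{lem:dual}(1). For $\alpha=\pt$ the integral equals $(-1)^n$, and $y_{\pt}(e^{\pi i}t)=G_X(t)$ by \eqref{eq:ypt}. This gives \eqref{eq:G}, with $b_0\neq0$ by \eqref{eq:w1}.

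Finally, $B(v)=(\varphi(v),1)$. The remaining claims follow from Lemma \ref{lem:laplace}(2), (3) and the equality $y_{\hG}=t^{-n/2}(s_0,1)$.
\end{proof}

\section{Hilbert series and Chern numbers}\label{sec:hilbert}

We extract invariants from $Z_X$ in two ways. The growth of its branches at infinity gives the Hilbert polynomial, and its behaviour at the origin gives further Chern numbers.

\subsection{The Hilbert series}

\begin{theorem}\label{thm:hilbert}
If $X$ satisfies $(\Gamma)$, then for every $k\in\Z$
\[
\lim_{t\to+\infty}\frac{Z_X(e^{(2k+1)\pi i}t)}{G_X(t)}=(-2\pi i)^n\,\chi(X,-kK_X).
\]
For $k\ge0$ the Euler characteristic equals $h^0(X,-kK_X)$.
\end{theorem}

\begin{proof}
Put $\alpha=e^{-2\pi ikc}\,\hG$, so that $\alpha^*=e^{2\pi ikc}\,\hG^*$. By Theorem \ref{thm:borel} and \eqref{eq:ypt}, the numerator is $y_\alpha(e^{\pi i}t)$. Dividing \eqref{eq:yalpha} by \eqref{eq:G}, we find that the limit is
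\[
(-1)^n\int_Xe^{(2k+1)\pi ic}\,\hG^*\hG .
\]
Now apply \eqref{eq:RR}. The last assertion is Kodaira vanishing.
\end{proof}

This completes the proof of Theorem \ref{thm:intro1}.

\subsection{Chern numbers}

\begin{corollary}\label{cor:chern}
Let $X$ and $X'$ satisfy $(\Gamma)$. Assume that $G_X(t)/G_{X'}(t)=1+O(t^{-j})$ as $t\to+\infty$, for every $j$. Then $X$ and $X'$ have the same dimension $n$ and the same Hilbert series. They also have the same Chern numbers $c_1^{n-p}c_{i_1}\cdots c_{i_l}$ for all $p=i_1+\dots+i_l\le\min(n,4)$.
\end{corollary}

\begin{proof}
The expansions \eqref{eq:G} for $X$ and $X'$ coincide. So $n$, $T$ and all $b_j$ agree, and $Z_X=Z_{X'}$. By Theorem \ref{thm:hilbert} the Hilbert polynomials agree. By \eqref{eq:small} the polynomials $\int e^{sc}\,\hG$ in $s$ agree as well.

Put $q_j=j!\ch_j(TX)$ and let $\gamma$ be Euler's constant. Modulo classes of complex degree at least five,
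\begin{align*}
e^{\gamma c}\,\hG&=1+\frac{\pi^2}{12}q_2-\frac{\zeta(3)}3q_3+\pi^4\Big(\frac{q_2^2}{288}+\frac{q_4}{360}\Big),\\
e^{-c/2}\operatorname{Td}(X)&=1-\frac{q_2}{24}+\Big(\frac{q_2^2}{1152}+\frac{q_4}{2880}\Big).
\end{align*}
The two classes in parentheses are linearly independent combinations of $q_2^2$ and $q_4$. Hence the two polynomials determine those of the numbers
\[
c^n,\quad c^{n-2}q_2,\quad c^{n-3}q_3,\quad c^{n-4}q_2^2,\quad c^{n-4}q_4
\]
in which the exponent of $c$ is non-negative. By Newton's identities these span the Chern numbers in the statement.
\end{proof}

\section{Laurent polynomial mirrors}\label{sec:mirror}

We show that the period of a positive Laurent polynomial and its integral over the positive real locus are related exactly as $G_X$ and $Z_X$ are. Theorem \ref{thm:intro2} then follows by analytic continuation.

Throughout this section $f=\sum_{b\in A}a_bx^b$ with all $a_b>0$, where $A\subset\Z^m$ is finite. We assume that $A$ generates $\Z^m$ and that $0$ is an interior point of its convex hull $P$. Let $G_f(t)$ be the constant term of $e^{tf}$, and put
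\[
Z_f(t)=\int_{\R^m}e^{-tf(e^y)}\,dy\qquad(t>0).
\]
The function $f(e^y)$ is proper on $\R^m$ and has positive definite Hessian. Let $y_0$ be its unique critical point and $T_f$ its minimum value, and put $F(y)=f(e^{y_0+y})-T_f$.

\subsection{The two integrals}

\begin{lemma}\label{lem:f}
\leavevmode
\begin{enumerate}
\item We have $\vol\{F\le v\}=v^{m/2}g_f(v)$, where $g_f$ is real analytic on $[0,\infty)$ and $g_f(0)>0$. Moreover,
\[
Z_f(t)=t\,e^{-T_ft}\int_0^\infty e^{-tv}\,v^{m/2}g_f(v)\,dv .
\]
\item Write $g_f(v)=\sum_jb'_jv^j/\Gamma(\frac m2+j+1)$ near $0$. As $t\to+\infty$,
\[
G_f(t)\sim(2\pi)^{-m}\,t^{-m/2}e^{T_ft}\sum_{j\ge0}(-1)^jb'_jt^{-j}.
\]
\item As $t\to+0$, the ratio $Z_f(t)/|\log t|^m$ tends to $\vol(P^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a unit vector $\theta$ and $r\in\R$, write $F(r\theta)=r^2h(r,\theta)$. The function $h$ is positive and analytic. By strict convexity, $r\mapsto r\sqrt{h(r,\theta)}$ is an analytic diffeomorphism of $\R$. Write its inverse as $u\mapsto uR(u,\theta)$. Then $R$ is positive and analytic, and $R(-u,\theta)=R(u,-\theta)$. In polar coordinates,
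\[
\vol\{F\le u^2\}=\frac{u^m}m\int_{S^{m-1}}R(u,\theta)^m\,d\theta\qquad(u\ge0).
\]
The integral is an even analytic function of $u\in\R$, and hence an analytic function of $v=u^2$. The formula for $Z_f$ follows from $e^{-tF}=t\int_F^\infty e^{-tv}dv$ and Fubini's theorem.

(2) By (1) and Watson's lemma,
\begin{equation}\label{eq:real}
\int_{\R^m}e^{-tF(y)}dy\sim t^{-m/2}\sum_jb'_jt^{-j}.
\end{equation}
On the other hand, Cauchy's formula gives
\[
G_f(t)=(2\pi)^{-m}e^{T_ft}\int_{(\R/2\pi\Z)^m}e^{tF(i\theta)}\,d\theta .
\]
We have $\Re F(i\theta)=\sum_ba_be^{\langle b,y_0\rangle}(\cos\langle b,\theta\rangle-1)$. Since $A$ generates $\Z^m$, this is negative except at $\theta=0$, where it has a non-degenerate maximum. So Laplace's method applies to both integrals.

Let $F=\sum_{k\ge2}F_k$ be the expansion into homogeneous polynomials, and put $\varepsilon=t^{-1/2}$. The substitutions $y=\varepsilon\eta$ and $\theta=\varepsilon\eta$ turn the two exponents into
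\[
-F_2(\eta)-\sum_{k\ge3}\varepsilon^{k-2}F_k(\eta)\qquad\text{and}\qquad-F_2(\eta)-\sum_{k\ge3}(i\varepsilon)^{k-2}F_k(\eta).
\]
The asymptotic series are obtained by expanding in $\varepsilon$ and integrating term by term against $e^{-F_2}$. Apart from the common factor $\varepsilon^m$, the second series is therefore obtained from \eqref{eq:real} by replacing $\varepsilon$ with $i\varepsilon$. This replaces $t^{-j}$ with $(-1)^jt^{-j}$.

(3) Put $\ell=|\log t|$ and $\nu(y)=\max_{b\in A}\langle b,y\rangle$. For $t<1$ we have
\[
\ell^{-m}Z_f(t)=\int_{\R^m}\exp\Big(-\sum_ba_be^{\ell(\langle b,y\rangle-1)}\Big)dy .
\]
As $\ell\to\infty$, the integrand tends to $1$ where $\nu<1$ and to $0$ where $\nu>1$. It is at most $1$ on the compact set $\{\nu\le1\}=-P^\circ$. Outside this set, for $\ell\ge1$, it is at most $\exp(-ae^{\nu-1})$ with $a=\min_ba_b$. The claim follows by dominated convergence.
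\end{proof}

\subsection{Comparison with the central charge}

\begin{theorem}\label{thm:mirror}
Let $X$ satisfy $(\Gamma)$, and assume that $G_f=G_X$. Then $m=n$, $Z_f=Z_X$ and $n!\vol(P^\circ)=(-K_X)^n$.
\end{theorem}

\begin{proof}
Comparing \eqref{eq:G} with Lemma \ref{lem:f}(2), we get $m=n$, $T_f=T$ and $b'_j=b_j$ for all $j$. Define
\[
g_X(v)=\frac1{\Gamma(n/2)}\int_0^1(1-x)^{n/2-1}B(vx)\,dx .
\]
This function is analytic on $[0,\infty)$, and its Taylor coefficients at $0$ are $b_j/\Gamma(\frac n2+j+1)$. So $g_X$ and $g_f$ have the same germ at $0$, and hence they agree on $[0,\infty)$.

The function $v^{n/2}g_X(v)$ is the convolution of $B$ with $v^{n/2-1}/\Gamma(n/2)$. Its Laplace transform is therefore $t^{-n/2}$ times that of $B$, and \eqref{eq:Z} becomes
\[
Z_X(t)=t\,e^{-Tt}\int_0^\infty e^{-tv}\,v^{n/2}g_X(v)\,dv .
\]
By Lemma \ref{lem:f}(1) this equals $Z_f(t)$.

Finally, $Z_X=y_{\hG}$, so \eqref{eq:small} shows that $Z_X(t)/|\log t|^n$ tends to $(-K_X)^n/n!$ as $t\to+0$. The volume formula follows from Lemma \ref{lem:f}(3).
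\end{proof}

\begin{remark}
The assumption that $A$ generates $\Z^m$ is a normalization, and it is needed for the volume formula. Replacing $f(x)$ by $f(x_1^2,x_2,\dots,x_m)$ preserves $G_f$ and halves $\vol(P^\circ)$.
\end{remark}

\appendix
\section{The projective line}

We check the constants in the case $X=\PP^1$. Here $G_X(t)=I_0(2t)$ is a modified Bessel function. Its classical expansion gives $T=2$ and
\[
b_j=\sqrt\pi\,\frac{\big((\tfrac12)_j\big)^2}{j!}\Big(-\frac14\Big)^j,\qquad B(v)=\sqrt\pi\;{}_2F_1\big(\tfrac12,\tfrac12;1;-\tfrac v4\big).
\]
Formula \eqref{eq:Z} yields
\[
Z_X(t)=2K_0(2t)=\int_0^\infty e^{-t(x+1/x)}\,\frac{dx}x ,
\]
in agreement with Theorem \ref{thm:mirror}. The connection formula for $K_0$ reads
\[
Z_X(e^{(2k+1)\pi i}t)=Z_X(t)-2\pi i\,(2k+1)\,G_X(t).
\]
So Theorem \ref{thm:hilbert} gives $h^0(\PP^1,-kK_{\PP^1})=2k+1$.

\end{document}
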